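# On the topologies on the dual of a complex Ol'shanskiĭ semigroup

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$, and let $S=G\operatorname{Exp}(iW)$ be the *complex Ol'shanskiĭ semigroup* attached to an open invariant convex cone $W\subseteq\mathfrak g$ of elliptic elements. Fix a locally bounded absolute value $\alpha$ on $S$. We write $\hat S_\alpha$ for the set of classes of irreducible holomorphic representations $\pi$ of $S$ with $\|\pi(s)\|\le\alpha(s)$ for all $s\in S$.

This set has three descriptions (cf. [Ne00, Ch. XI]). It is the dual of a $C^*$-algebra $C_h^*(S,\alpha)$, it is a subset of the unitary dual $\hat G$, and it is parametrized by a set $HW_\alpha$ of highest weights in a finite dimensional real vector space. Accordingly it carries three topologies, $\mathcal T_{hk}^\alpha$, $\mathcal T_G^\alpha$ and $\mathcal T_e^\alpha$. A theorem of B. Krötz (cf. [Kr00, Th. II.29]) states that
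$$\mathcal T_{hk}^\alpha\subseteq\mathcal T_G^\alpha\subseteq\mathcal T_e^\alpha,$$
that the three Borel structures agree, and that the topologies agree if $\alpha$ is generic and $\operatorname{Ad}(G)$ is closed in $\operatorname{Aut}(\mathfrak g)$.

K.-H. Neeb later showed that $C_h^*(S,\alpha)$ is a quotient of $C^*(G)$ (cf. [Ne08, Sect. 6]), which turns the first inclusion into an equality. What remains is the comparison with the euclidean topology. In [Kr00] it rests on the continuation of matrix coefficients to the Harish-Chandra cell $P^-\widetilde{K_{\mathbb C}}P^+$, a reduction to contractions, Fourier expansions over a compact torus, and results of [Kr99a, Kr99b] on unitarizable highest weight modules.

We give a short proof of the whole theorem (cf. Theorem II.8) which needs none of these tools. It also shows that the hypothesis on $\operatorname{Ad}(G)$ is superfluous. The comparison with $\mathcal T_e^\alpha$ uses only the norm and the trace of the operators $\pi_\lambda(\operatorname{Exp}Y)$, for $Y$ in an open subset of a Weyl chamber. The norm is $e^{\lambda(Y)}$. Since a non-zero linear functional has no local minimum, this formula alone gives $\mathcal T_{hk}^\alpha\subseteq\mathcal T_e^\alpha$. For generic $\alpha$ the trace is continuous in $\lambda$, and this gives the opposite inclusion.

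Several ingredients are borrowed. The description of limits of representations by limits of norms and traces goes back to Fell [Fe60]. The splitting $a=b+(a-b)$ in Proposition I.6 is a standard device in the theory of continuous traces (cf. [Dix82, Sects. 4.4, 4.5]). The argument for the Borel structures is that of [Kr00, Prop. II.28]. Proposition II.4 is Neeb's result, which we prove for completeness. From the representation theory of $S$ we quote only the facts by which the three topologies are defined.

## I. Linearly parametrized duals

**Definition I.1.** (Hull-kernel topology) Let $\mathcal A$ be a $C^*$-algebra and $\hat{\mathcal A}$ the set of classes of its non-zero irreducible representations. A subset $F\subseteq\hat{\mathcal A}$ is *hull-kernel closed* if it contains every $[\pi]$ which vanishes on $\bigcap_{[\sigma]\in F}\ker\sigma$. The resulting topology is denoted by $\mathcal T_{hk}$. ∎

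**Lemma I.2.** *Let $\mathcal A\neq\{0\}$ be a $C^*$-algebra.*

(i) *For each $a\in\mathcal A$ the function $[\pi]\mapsto\|\pi(a)\|$ is lower semicontinuous on $\hat{\mathcal A}$ and attains the value $\|a\|$.*

(ii) *For each $a\ge0$ the function $[\pi]\mapsto\operatorname{tr}\pi(a)\in[0,\infty]$ is lower semicontinuous on $\hat{\mathcal A}$.*

(iii) *If $\mathcal A\subseteq B(\mathcal H)$ acts irreducibly, then every irreducible representation of $\mathcal A$ which is non-zero on some compact operator in $\mathcal A$ is equivalent to the identity representation.*

**Proof.** See [Dix82, 3.3.2, 3.3.6] for (i), [Dix82, 3.5.9] for (ii), and [Dix82, 2.10.4, 4.1.5, 4.1.10] for (iii). ∎

**Definition I.3.** (Linear parametrizations) Let $V$ be a finite dimensional real vector space and $\Lambda\subseteq V^*$. We call a bijection $\Lambda\to\hat{\mathcal A}$, $\lambda\mapsto[\pi_\lambda]$, a *linear parametrization* if there are a non-empty open set $\Omega\subseteq V$ and elements $a_Y\in\mathcal A$, $Y\in\Omega$, such that
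$$(\forall\lambda\in\Lambda)(\forall Y\in\Omega)\qquad\|\pi_\lambda(a_Y)\|=e^{\lambda(Y)}.\tag{1.1}$$
No continuity in $Y$ is required of $a_Y$. ∎

For the rest of this section we fix a linear parametrization and identify $\hat{\mathcal A}$ with $\Lambda$. We write $\mathcal T_e$ for the topology which $\Lambda$ inherits from $V^*$. By (1.1) and Lemma I.2(i), for each $Y\in\Omega$
$$\lambda\mapsto\lambda(Y)\ \text{ is lower semicontinuous for }\mathcal T_{hk}\text{ and bounded above on }\Lambda.\tag{1.2}$$

**Proposition I.4.** *Every hull-kernel closed set $F\subseteq\Lambda$ is closed in $V^*$. In particular, $\Lambda$ is closed in $V^*$ and $\mathcal T_{hk}\subseteq\mathcal T_e$.*

**Proof.** Let $(\lambda_n)$ be a sequence in $F$ converging to $\lambda\in V^*$. Then
$$p(b):=\limsup_{n\to\infty}\|\pi_{\lambda_n}(b)\|$$
is a $C^*$-seminorm on $\mathcal A$, and $p(a_Y)=e^{\lambda(Y)}>0$ for all $Y\in\Omega$. Fix $Y_0\in\Omega$ and apply Lemma I.2(i) to the image of $a_{Y_0}$ in the Hausdorff completion of $(\mathcal A,p)$. Since $\mathcal A$ has dense image in this $C^*$-algebra, we obtain $\nu\in\Lambda$ with
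$$\|\pi_\nu(b)\|\le p(b)\quad\text{for all }b\in\mathcal A,\qquad\|\pi_\nu(a_{Y_0})\|=p(a_{Y_0}).$$
By (1.1), the linear functional $\lambda-\nu$ is non-negative on the open set $\Omega$ and vanishes at $Y_0\in\Omega$. Hence $\lambda=\nu$. Finally $p$, and with it $\pi_\nu$, vanishes on $\bigcap_{\mu\in F}\ker\pi_\mu$. Thus $\lambda=\nu\in F$. ∎

**Corollary I.5.** *The topologies $\mathcal T_{hk}$ and $\mathcal T_e$ have the same Borel sets.*

**Proof.** One inclusion follows from Proposition I.4. By (1.2), the functions $\lambda\mapsto\lambda(Y)$, $Y\in\Omega$, are Borel functions for $\mathcal T_{hk}$. They generate the euclidean Borel structure, because $\Omega$ contains a basis of $V$. ∎

**Proposition I.6.** *Suppose that there is an element $a\ge0$ of $\mathcal A$ such that every $\pi_\lambda(a)$ is injective and $\lambda\mapsto\operatorname{tr}\pi_\lambda(a)$ is finite and continuous for $\mathcal T_e$. Then $\mathcal T_{hk}=\mathcal T_e$.*

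**Proof.** Let $(\lambda_i)$ be a net converging to $\nu$ in $\mathcal T_{hk}$. In view of Proposition I.4, we have to show that it converges to $\nu$ in $V^*$. By (1.2), applied to a basis of $V$ contained in $\Omega$, a tail of the net is bounded in $V^*$. So it suffices to show that each cluster point $\lambda\in V^*$ equals $\nu$. Passing to a subnet, we may assume that $\lambda_i\to\lambda$ in $V^*$. By Proposition I.4 we have $\lambda\in\Lambda$, and the net converges in $\mathcal T_{hk}$ to $\lambda$ as well as to $\nu$.

Let $c\in\ker\pi_\lambda$ with $\|c\|\le1$, and put $b:=a^{1/2}c^*c\,a^{1/2}$. Then $0\le b\le a$ and $\pi_\lambda(b)=0$. We apply Lemma I.2(ii) to $b$ at the point $\nu$ and to $a-b$ at the point $\lambda$:
$$\begin{aligned}
\operatorname{tr}\pi_\nu(b)+\operatorname{tr}\pi_\lambda(a)
&=\operatorname{tr}\pi_\nu(b)+\operatorname{tr}\pi_\lambda(a-b)\\
&\le\liminf_i\operatorname{tr}\pi_{\lambda_i}(b)+\liminf_i\operatorname{tr}\pi_{\lambda_i}(a-b)\\
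&\le\lim_i\operatorname{tr}\pi_{\lambda_i}(a)=\operatorname{tr}\pi_\lambda(a)<\infty.
\end{aligned}$$
Therefore $\pi_\nu(b)=0$, i.e., $\pi_\nu(c)\pi_\nu(a)^{1/2}=0$. Since $\pi_\nu(a)^{1/2}$ has dense range, we get $\pi_\nu(c)=0$.

Thus $\pi_\nu$ factors through an irreducible representation of $\pi_\lambda(\mathcal A)$. This representation maps the compact operator $\pi_\lambda(a)$ to $\pi_\nu(a)\ne0$. Now Lemma I.2(iii) gives $\nu=\lambda$. ∎

## II. The case of complex Ol'shanskiĭ semigroups

In this section we identify $\mathcal T_G^\alpha$ with the hull-kernel topology. Then we check that the highest weights form a linear parametrization, so that Section I applies.

### Holomorphic representations

**Definition II.1.** (cf. [Ne00, Ch. XI]) Let $G$ be a connected Lie group and $W\subseteq\mathfrak g$ a non-empty open convex $\operatorname{Ad}(G)$-invariant cone. Assume that $W$ is *elliptic*, i.e., $\operatorname{ad}X$ is semisimple with imaginary spectrum for all $X\in W$. We write $S=\Gamma_G(W)=G\operatorname{Exp}(iW)$ for the associated open *complex Ol'shanskiĭ semigroup*. It is a complex manifold with holomorphic multiplication and the antiholomorphic involution $(g\operatorname{Exp}(iX))^*=\operatorname{Exp}(iX)g^{-1}$. The group $G$ acts continuously on $S$ from both sides. ∎

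**Definition II.2.** (a) A *holomorphic representation* $(\pi,\mathcal H)$ of $S$ is a non-degenerate holomorphic $*$-homomorphism $\pi\colon S\to B(\mathcal H)$.

(b) An *absolute value* is a function $\alpha\colon S\to[0,\infty[$ with $\alpha(s^*)=\alpha(s)$ and $\alpha(st)\le\alpha(s)\alpha(t)$. We always assume that $\alpha$ is locally bounded; this covers the class $\mathcal A_h(S)$ of [Kr00]. A representation is *$\alpha$-bounded* if $\|\pi(s)\|\le\alpha(s)$ for all $s\in S$.

(c) There are a $C^*$-algebra $C_h^*(S,\alpha)$ and a holomorphic $*$-homomorphism $j\colon S\to C_h^*(S,\alpha)$ with total image such that $\tilde\pi\mapsto\pi:=\tilde\pi\circ j$ is a bijection from the non-degenerate representations of $C_h^*(S,\alpha)$ onto the $\alpha$-bounded holomorphic representations of $S$ (cf. [Ne00, Th. IV.2.7], [Ne08, Sect. 1]). The dual of this algebra is $\hat S_\alpha$, and $\mathcal T_{hk}^\alpha$ denotes its hull-kernel topology. ∎

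**Remark II.3.** (cf. [Ne00, Ch. XI]) Each holomorphic representation $(\pi,\mathcal H)$ of $S$ determines a continuous unitary representation of $G$ on $\mathcal H$, also written $\pi$, such that
$$\pi(gs)=\pi(g)\pi(s),\qquad\pi(\operatorname{Exp}(iX))=e^{i\,d\pi(X)}\qquad(g\in G,\ s\in S,\ X\in W).\tag{2.1}$$
Here $i\,d\pi(X)$ is the self-adjoint operator $H$ with $\pi(\exp uX)=e^{-iuH}$ for $u\in\mathbb R$. This correspondence defines an injection $\hat S_\alpha\to\hat G$. We write $\mathcal T_G^\alpha$ for the topology induced from $\hat G$, the dual of $C^*(G)$. ∎

### The topology induced from $\hat G$

**Proposition II.4.** (K.-H. Neeb) *The algebra $C_h^*(S,\alpha)$ is a quotient of $C^*(G)$, and $\hat S_\alpha\to\hat G$ is the corresponding map of duals. In particular, $\mathcal T_{hk}^\alpha=\mathcal T_G^\alpha$.*

**Proof.** Realize $\mathcal A:=C_h^*(S,\alpha)$ faithfully and non-degenerately on a Hilbert space. Then $j$ is a holomorphic representation of $S$. Let $U$ be the associated representation of $G$, and put $\mathcal B:=U(C^*(G))$. Square brackets will denote closed linear spans.

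For $f\in L^1(G)$ and $s\in S$ we have
$$U(f)j(s)=\int_Gf(g)\,j(gs)\,dg\in\mathcal A,\tag{2.2}$$
since $g\mapsto j(gs)$ is bounded and norm continuous. As $f$ runs through an approximate identity, (2.2) tends to $j(s)$ in norm. Hence $[\mathcal B\mathcal A]=\mathcal A$.

Next let $X\in W$ and $H:=i\,dU(X)$. As $e^H$ is bounded, we have $H\le m$ for some $m\in\mathbb R$. The Cauchy distribution $\sigma$ on $\mathbb R$ satisfies $\int e^{iuy}\,d\sigma(u)=e^{-y}$ for $y\ge0$. We insert $y=t(m-H)$ by the spectral theorem and obtain, for $t>0$ and $b\in\mathcal B$,
$$j(\operatorname{Exp}(itX))\,b=e^{tm}\int_{\mathbb R}e^{iutm}\,U(\exp utX)\,b\;d\sigma(u).$$
The map $g\mapsto U(g)b$ is bounded and norm continuous with values in $\mathcal B$. So the right hand side lies in $\mathcal B$, and by dominated convergence it tends to $b$ as $t\to0$. In view of $S=G\operatorname{Exp}(iW)$ and (2.1), this shows that $[\mathcal A\mathcal B]=\mathcal B$.

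Taking adjoints, we get $\mathcal A=[\mathcal B\mathcal A]^*=[\mathcal A\mathcal B]=\mathcal B$. Thus $U\colon C^*(G)\to\mathcal A$ is onto. For $[\pi]\in\hat S_\alpha$, applying $\tilde\pi$ to (2.2) yields $\tilde\pi(U(f))\pi(s)=\pi(f)\pi(s)$. Hence $\tilde\pi\circ U$ is the representation of $C^*(G)$ defined by $\pi$. Finally, the dual of a quotient embeds homeomorphically into the dual of the algebra (cf. [Dix82, 3.2.1]). ∎

### Norms and traces of highest weight representations

**Definition II.5.** (Roots, cf. [Ne00, Ch. VII]) The Lie algebra $\mathfrak g$ contains a compactly embedded Cartan subalgebra $\mathfrak t$, and $W\cap\mathfrak t\ne\emptyset$. Let $\mathfrak k\supseteq\mathfrak t$ be a maximal compactly embedded subalgebra and $\mathcal W_{\mathfrak k}$ its Weyl group. The set $\Delta\subseteq i\mathfrak t^*$ of roots of $\mathfrak g_{\mathbb C}$ is the disjoint union of the set $\Delta_k$ of roots of $\mathfrak k_{\mathbb C}$ and the set $\Delta_n$ of non-compact roots. We fix a $\mathfrak k$-adapted positive system $\Delta^+=\Delta_k^+\cup\Delta_n^+$ with
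$$(\forall\beta\in\Delta_n^+)(\forall X\in W\cap\mathfrak t)\qquad\beta(iX)\ge0\tag{2.3}$$
(cf. [Ne00, Th. VII.3.8]). With $\mathfrak p^\pm:=\bigoplus_{\beta\in\Delta_n^+}\mathfrak g_{\mathbb C}^{\pm\beta}$ one has $\mathfrak g_{\mathbb C}=\mathfrak p^-\oplus\mathfrak k_{\mathbb C}\oplus\mathfrak p^+$. ∎

**Definition II.6.** (Highest weights, cf. [Ne00, Chs. IX–XI]) (a) Every irreducible holomorphic representation of $S$ is a *highest weight representation* of $G$ with respect to $\Delta^+$. This means that its Hilbert space contains a dense $\mathfrak g_{\mathbb C}$-module $L(\lambda)$ of analytic vectors, generated by a vector of weight $\lambda\in i\mathfrak t^*$ which is annihilated by all positive root spaces. The weight $\lambda$ and the class of the representation $(\pi_\lambda,\mathcal H_\lambda)$ determine each other. Thus $\hat S_\alpha$ is identified with a subset $HW_\alpha\subseteq i\mathfrak t^*$, whose euclidean topology is $\mathcal T_e^\alpha$.

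(b) Let $F(\lambda)$ be the finite dimensional simple $\mathfrak k_{\mathbb C}$-module of highest weight $\lambda$, with trivial action of $\mathfrak p^+$. Then $L(\lambda)$ is a quotient of the generalized Verma module
$$N(\lambda):=\mathcal U(\mathfrak g_{\mathbb C})\otimes_{\mathcal U(\mathfrak k_{\mathbb C}+\mathfrak p^+)}F(\lambda).$$
Following [Kr00, Def. II.24], we say that $\alpha$ is *generic* if $L(\lambda)=N(\lambda)$ for every $\lambda\in HW_\alpha$. ∎

**Lemma II.7.** *The set*
$$\Omega:=\{Y\in i(W\cap\mathfrak t)\colon(\forall\beta\in\Delta^+)\ \beta(Y)>0\}$$
*is non-empty and open in $i\mathfrak t$. For each $Y\in\Omega$ the following hold.*

(i) *For all $\lambda\in HW_\alpha$ the operator $\pi_\lambda(\operatorname{Exp}Y)$ is positive and injective, and its norm is $e^{\lambda(Y)}$.*

(ii) *If $\alpha$ is generic, then $\lambda\mapsto\operatorname{tr}\pi_\lambda(\operatorname{Exp}Y)$ is finite and continuous on $HW_\alpha$.*

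**Proof.** The set $i(W\cap\mathfrak t)$ is non-empty, open and $\mathcal W_{\mathfrak k}$-invariant. Choose a point in it at which no root vanishes, and move it by $\mathcal W_{\mathfrak k}$ into the positive chamber of $\Delta_k^+$. By (2.3) the resulting point lies in $\Omega$. Openness is clear.

(i) By the Poincaré–Birkhoff–Witt Theorem, $L(\lambda)$ is the sum of finite dimensional weight spaces $L(\lambda)^\mu$ with $\mu\in\lambda-\mathbb N_0[\Delta^+]$. These spaces are mutually orthogonal, and their sum is dense in $\mathcal H_\lambda$. By (2.1), $\pi_\lambda(\operatorname{Exp}Y)$ acts on $L(\lambda)^\mu$ by the scalar $e^{\mu(Y)}>0$. The largest of these scalars is $e^{\lambda(Y)}$.

(ii) As a $\mathfrak t$-module, $L(\lambda)=N(\lambda)$ is isomorphic to $\operatorname{Sym}(\mathfrak p^-)\otimes F(\lambda)$. Let $\rho_k$ be half the sum of the roots in $\Delta_k^+$. Weyl's character formula for $F(\lambda)$ and the geometric series give
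$$\operatorname{tr}\pi_\lambda(\operatorname{Exp}Y)=\frac{\sum_{w\in\mathcal W_{\mathfrak k}}\det(w)\,e^{(w(\lambda+\rho_k)-\rho_k)(Y)}}{\prod_{\beta\in\Delta_k^+}\big(1-e^{-\beta(Y)}\big)}\ \prod_{\beta\in\Delta_n^+}\big(1-e^{-\beta(Y)}\big)^{-\dim\mathfrak g_{\mathbb C}^\beta}.$$
This expression is finite and continuous in $\lambda$. ∎

### The main results

**Theorem II.8.** *Let $S=\Gamma_G(W)$ be a complex Ol'shanskiĭ semigroup and $\alpha$ a locally bounded absolute value on $S$. Let $\mathcal B_{hk}^\alpha$, $\mathcal B_G^\alpha$ and $\mathcal B_e^\alpha$ be the Borel structures of the three topologies on $\hat S_\alpha$.*

(i) *We have*
$$\mathcal T_{hk}^\alpha=\mathcal T_G^\alpha\subseteq\mathcal T_e^\alpha\qquad\text{and}\qquad\mathcal B_{hk}^\alpha=\mathcal B_G^\alpha=\mathcal B_e^\alpha.$$

(ii) *If $\alpha$ is generic, then*
$$\mathcal T_{hk}^\alpha=\mathcal T_G^\alpha=\mathcal T_e^\alpha.$$

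**Proof.** Proposition II.4 gives $\mathcal T_{hk}^\alpha=\mathcal T_G^\alpha$. For $Y\in\Omega$ put $a_Y:=j(\operatorname{Exp}Y)$, and note that $a_Y=a_{Y/2}^*\,a_{Y/2}\ge0$. By Lemma II.7(i), the bijection $HW_\alpha\to\hat S_\alpha$ is a linear parametrization of the dual of $C_h^*(S,\alpha)$, with $V=i\mathfrak t$. So (i) follows from Proposition I.4 and Corollary I.5.

If $\alpha$ is generic, then by Lemma II.7 any $a_Y$ satisfies the hypotheses of Proposition I.6. This proves (ii). ∎

Genericity cannot be omitted from (ii) (cf. [Kr00, Ex. II.26]). We conclude by recovering the application in [Kr00, Prop. II.33(ii)], with no assumption on $\operatorname{Ad}(G)$.

**Corollary II.9.** *If $\alpha$ is generic, then $C_h^*(S,\alpha)$ has continuous trace, and its dual is homeomorphic to the closed subset $HW_\alpha$ of $i\mathfrak t^*$.*

**Proof.** The second assertion follows from Theorem II.8(ii) and Proposition I.4. The positive elements whose trace is finite and continuous on the dual span a two-sided ideal (cf. [Dix82, 4.5.2]), and the first assertion means that this ideal is dense. By Lemma II.7(ii) and Theorem II.8(ii) it contains $a_Y$ for $Y\in\Omega$. No irreducible representation vanishes on $a_Y$, so the closure of the ideal is the whole algebra. ∎
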